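\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{sublemma}{}[theorem]

\newcommand{\cl}{{\rm cl}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{Matroid Parity in Generalized Laminar Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The matroid parity problem can be solved in polynomial time for represented matroids, but in general it needs exponentially many oracle calls. Fife and Oxley arranged all matroids in an increasing sequence of minor-closed classes, the $k$-laminar matroids, and hoped that the early classes would share the computational advantages of laminar matroids. We prove that, for every fixed $k$, matroid parity can be solved in polynomial time for $k$-laminar matroids given only by an independence oracle. The degree of the polynomial must grow with $k$. We also show that $M(K_{2,3})$ is the only excluded minor for Lov\'asz's min-max formula to hold within the ground set, and we solve matroid parity for all matroids without this minor.
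\end{abstract}

\maketitle

\section{Introduction}

Undefined matroid notation is that of \cite{Ox}. Let $M$ be a matroid and $\Pc$ be a partition of $E(M)$, whose members we call \emph{blocks}. A \emph{pair} is a $2$-element subset of a block, and a \emph{matching} is a set of disjoint pairs whose union is independent. The largest size of a matching is denoted by $\nu(M,\Pc)$. Lawler's \emph{matroid parity problem} \cite{Law} asks for a largest matching when every block has two elements. It includes both graph matching and matroid intersection.

Lov\'asz \cite{Lov3} and Jensen and Korte \cite{JK} showed that this problem needs exponentially many calls to an independence oracle. For represented matroids, Lov\'asz \cite{Lov2,Lov3} proved the following.

\begin{theorem}\label{lovasz}
Let $M$ be represented by given vectors in a space $V$, and let each block of $\Pc$ have two elements. Then a largest matching can be found in polynomial time, and
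\[
\nu(M,\Pc)=\min\Big\{\dim K+\sum_{Q\in\Qc}\Big\lfloor\frac{\dim(K+\langle Q\rangle)-\dim K}{2}\Big\rfloor\Big\},
\]
where $K$ ranges over the subspaces of $V$ and $\Qc$ over the coarsenings of $\Pc$.
\end{theorem}

Other exact results are known for gammoids \cite{TLV} and, in particular, for laminar matroids \cite{KLM}. The formula extends to matroids that have enough elements to play the role of $K$, such as full algebraic and pseudomodular matroids \cite{DL,HK}; see also \cite{MPS}. Kazda, Kolmogorov, and Rol\'inek \cite{KKR} solved the problem for direct sums of matroids, and indeed of even delta-matroids, each given by an explicit list. For arbitrary matroids, there is an approximation scheme \cite{LSV}.

Fife and Oxley \cite{FO2} called a matroid \emph{$k$-laminar} if any two circuits that share at least $k$ elements have nested closures. The $1$-laminar matroids are the laminar matroids \cite{FO1}. The $k$-laminar matroids form a minor-closed class that contains the $k$-closure-laminar matroids of \cite{FO2}, and every matroid is $k$-laminar for some $k$. Fife and Oxley hoped that, for small $k$, these classes would keep some of the computational advantages of laminar matroids. One of their motivations, the secretary problem, has since been settled for all matroids \cite{Sin}. By contrast, no efficient exact algorithm for matroid parity can work for all matroids.

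Every matroid of rank at most $k+1$ is $k$-laminar. So is every matroid whose circuits have at most $k$ elements, and so is every sparse paving matroid whose circuit-hyperplanes pairwise share fewer than $k$ elements. Hence $2$-laminar matroids need not be representable, and $3$-laminar matroids need not be algebraic. They may also have exponentially many bases. Nevertheless, we prove the following, which to our knowledge is new for every $k\ge2$.

\begin{theorem}\label{main}
Let $k$ be a positive integer. There is a deterministic algorithm that, given an independence oracle for an $n$-element $k$-laminar matroid $M$ and a partition of $E(M)$, finds a largest matching in $n^{O(k^3)}$ steps.
\end{theorem}

Section~\ref{prelim} contains the structural facts about $k$-laminar matroids that we need. In Section~\ref{sums}, we solve the problem for matroids of bounded circumference. Section~\ref{crit} develops tools that are valid in every matroid. These are used in Section~\ref{proof} to reduce Theorem~\ref{main} to the case of bounded circumference; the key point is that blocks joined to a large circuit in a certain way can safely be merged. In that section, we also show that the exponent in Theorem~\ref{main} must be at least $k/2$. In Section~\ref{other}, we treat matroids with no $M(K_{2,3})$-minor, and we extend Theorem~\ref{main} to duals and $2$-sums.

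\section{Preliminaries}\label{prelim}

Matroids are given by independence oracles, and a call counts as one step. We write $X+e$ for $X\cup\{e\}$. A set $X$ is \emph{connected} if $M|X$ is connected, and the \emph{circumference} of $M$ is the largest size of a circuit. The first of the next two results is due to Lehman (see \cite[Section 4.3]{Ox}) and the second to Seymour (see \cite{DOO}).

\begin{lemma}\label{lehman}
Let $x$ be an element and $C$ be a circuit of a connected matroid. Then there are circuits $A$ and $A'$, both containing $x$, such that $C\subseteq A\cup A'$.
\end{lemma}

\begin{lemma}\label{seymour}
If $C$ is a largest circuit of a connected matroid $M$, then every circuit of $M/C$ has fewer than $|C|$ elements.
\end{lemma}

In a $k$-laminar matroid, call a circuit \emph{large} if it has more than $4k$ elements, and \emph{small} otherwise.

\begin{lemma}\label{chain}
Let $X_1$ and $X_2$ be connected sets in a $k$-laminar matroid. If $X_1\cap X_2$ contains a large circuit $C$, then one of $\cl(X_1)$ and $\cl(X_2)$ contains the other.
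\end{lemma}

\begin{proof}
Suppose $x_1\in X_1-\cl(X_2)$ and $x_2\in X_2-\cl(X_1)$. By Lemma~\ref{lehman}, for each $i$, two circuits of $M|X_i$ through $x_i$ cover $C$. Hence there are circuits $A_1$ and $A_2$ with $x_i\in A_i\subseteq X_i$ and $|A_1\cap A_2|\ge |C|/4>k$. Neither is contained in the closure of the other, which is a contradiction.
\end{proof}

A \emph{loosening} of $M$ is a matroid $N$ on $E(M)$ all of whose circuits are circuits of $M$. Every matching of $M$ is then a matching of $N$.

\begin{lemma}\label{loose}
In a $k$-laminar matroid $M$, let $F$ be the union of a family of small circuits whose intersection graph is connected. Then $M|F$ has a loosening $N_F$ of circumference at most $20k$ in which every small circuit of $M|F$ is a circuit. Independence in $N_F$ can be tested in $n^{O(k)}$ steps.
\end{lemma}

\begin{proof}
If $r(F)<20k$, let $N_F=M|F$. Now assume that $r(F)\ge20k$, and let $\mathcal S$ be the set of all small circuits of $M|F$. It suffices to show that no union of two intersecting members of $\mathcal S$ contains a large circuit. For then $\mathcal S$ satisfies circuit elimination, and we take it as the set of circuits of $N_F$.

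Suppose that such a union $X$ contains a large circuit. For $x\in F-X$, take a shortest sequence $x_0,x_1,\dots,x_d$ with $x_0\in X$ and $x_d=x$ such that each $\{x_{i-1},x_i\}$ lies in a member $C_i$ of $\mathcal S$. For $1\le i<d$, the connected set $C_i\cup C_{i+1}$ has a circuit through $x_{i-1}$ and $x_{i+1}$. As the sequence is shortest, this circuit is large.

If $j\ge i+3$, then the connected sets $C_i\cup\dots\cup C_{j-1}$ and $C_{i+1}\cup\dots\cup C_j$ both contain $C_{i+1}\cup C_{i+2}$. By Lemma~\ref{chain}, one of them spans the other. By induction, $C_1\cup\dots\cup C_d$ is spanned by at most three of the $C_i$. Thus $X_x=X\cup C_1\cup\dots\cup C_d$ is a connected set of rank less than $20k$ that contains $X+x$. By Lemma~\ref{chain} again, the closures of $X$ and of the sets $X_x$ form a chain. The largest of these contains $F$, so $r(F)<20k$, a contradiction.
\end{proof}

We shall also use the following standard description of a set $Z$ with $r(Z)=|Z|-2$. Let $D$ be the union of the circuits in $Z$, and let $D_1,\dots,D_s$ be the series classes of $M|D$. Then $s\ge2$, and the circuits in $Z$ are the sets $C_i=D-D_i$. If $|D_i|=1$, then every $C_j$ spans $D_i$. If $|D_i|\ge2$, then $C_i$ spans no element of $D_i$.

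\section{Direct sums}\label{sums}

For $X\subseteq E(M)$, let $\partial X$ be the set of blocks that meet $X$ in an odd number of elements. The \emph{parity-basis problem} is, given $M$, $\Pc$, and a set $T$ of blocks, to find a basis $B$ with $\partial B=T$ or to report that there is none. In this section, blocks are denoted by lower-case letters.

\begin{lemma}\label{tobasis}
Let $t=|\Pc|$ and $d=r(M)-2m\ge0$. Form $M'$ by taking the direct sum of $M$ and $d$ copies of $U_{1,t}$, and put one element of each copy in each block. Then $M$ has a matching of size $m$ if and only if $M'$ has a basis $B'$ with $\partial B'=\emptyset$.
\end{lemma}

\begin{proof}
Given the matching, extend its union to a basis of $M$. Each of the $d$ added elements can be cancelled by an element of one copy of $U_{1,t}$. Conversely, $B=B'\cap E(M)$ has $|\partial B|\le d$. Delete from $B$ one element of each block in $\partial B$. What remains is the union of a matching of size at least $m$.
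\end{proof}

Let $\Delta(M)=\{\partial B: B\text{ is a basis of }M\}$. The next lemma says that this is an even delta-matroid (compare \cite{BC}). We call its use \emph{exchanging from $A$ towards $A'$ at $p$}.

\begin{lemma}\label{exch}
If $A,A'\in\Delta(M)$ and $p\in A\sd A'$, then $A\sd\{p,q\}\in\Delta(M)$ for some $q$ in $(A\sd A')-p$.
\end{lemma}

\begin{proof}
Let $A=\partial B$ and $A'=\partial B'$, and use induction on $|B\sd B'|$. The block $p$ contains an element $e$ of $B\sd B'$, and $B_1=B\sd\{e,f\}$ is a basis for some other element $f$ of $B\sd B'$. Let $q$ be the block containing $f$. If $q=p$, apply induction to $B_1$, $B'$, and $p$. If $q\in(A\sd A')-p$, we are done. Otherwise, apply induction to $B_1$, $B'$, and $q$.
\end{proof}

The next result is an oracle version of the blossom algorithm of Kazda, Kolmogorov, and Rol\'inek \cite{KKR}, which in turn extends that of Edmonds \cite{Ed}. The strategy is theirs. Since their theorem is stated for explicit lists, we give a full proof.

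\begin{theorem}\label{compose}
The parity-basis problem for $M_1\oplus\dots\oplus M_s$ can be solved in polynomially many steps, if solving a parity-basis problem for any one $M_j$ counts as a step.
\end{theorem}

\begin{proof}
Write $\Delta_j$ for $\Delta(M_j)$, regarded as a family of subsets of $\Pc$. Membership in $\Delta_j$ can be tested in one step. A \emph{cell} is a member $(j,p)$ of $\{1,\dots,s\}\times\Pc$; it lies in \emph{row} $j$ and \emph{column} $p$. A \emph{state} is a set $x$ of cells such that $x_j=\{p:(j,p)\in x\}$ is in $\Delta_j$ for all $j$. A block $p$ is a \emph{defect} of $x$ if the number of cells of $x$ in column $p$ is even while $p\in T$, or is odd while $p\notin T$. We seek a \emph{solution}, that is, a state with no defects.

For distinct $p$ and $q$, a \emph{$j$-move from $p$ to $q$} replaces $x$ by $x\sd\{(j,p),(j,q)\}$, provided the latter is a state. The move is \emph{towards} a state $y$ if both cells lie in $x\sd y$. By Lemma~\ref{exch}, if $(j,p)\in x\sd y$, then there is a $j$-move from $p$ towards $y$. In particular, there is a move from $p$ towards $y$ whenever $p$ is a defect of just one of $x$ and $y$. A \emph{conflict} consists of two states that have the same two defects, agree in the column of one defect, and differ in the column of the other.

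\begin{sublemma}\label{search}
Let $x$ be a state with defects $u$ and $v$, and let $S$ be a set of cells. Call a state $z$ an \emph{$S$-state} if $z\sd x\subseteq S$. In polynomial time, we can find a solution, or find a conflict consisting of two $S$-states, or conclude that every $S$-state whose defects lie in $\{u,v\}$ agrees with $x$ in column $u$.
\end{sublemma}

We grow a tree with root $u$ on a set $R$ of blocks avoiding $v$. For each $p$ in $R$, we store an $S$-state $x^p$ with defects $p$ and $v$, where $x^u=x$. For each $p$ in $R$, examine every move from $p$ at $x^p$ that uses only cells of $S$. Suppose it goes to $q$ and produces $y$. If $q=v$, then $y$ is a solution. If $q\notin R+v$, add $q$ to $R$ as a child of $p$, with $x^q=y$. If $q\in R$ and $y$ differs from $x^q$ in column $q$, then we have a conflict.

Suppose the search ends with no solution and no conflict, but some $S$-state $z$ with defects in $\{u,v\}$ differs from $x$ in column $u$. Let
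\[
c_j=(x_j-R)\cup\{p\in R: p\in x^p_j\}.
\]
For each $p$ in $R-u$, the states $x$ and $x^p$ differ in exactly one cell of column $p$. For each $p$ in $R$, the states $z$ and $x^p$ differ in at least one cell of column $p$. Hence
\[
\sum_j|(z_j\sd c_j)\cap R|\ge|R|>\sum_j|(x_j\sd c_j)\cap R|.
\]
Fix $j$ for which the term on the left exceeds the term on the right. Let $\Dc$ consist of the sets $y_j\sd c_j$ for all $S$-states $y$. Then $\Dc$ has the exchange property of Lemma~\ref{exch}. For $p\in R$, let $F^p=x^p_j\sd c_j$, and note that $F^p\subseteq R-p$. Moreover,
\begin{equation}\label{star}
F^p\cup\{p,q\}\notin\Dc\quad\text{whenever }p\in R\text{ and }q\notin F^p+p.
\end{equation}
Indeed, such a member of $\Dc$ gives a $j$-move from $p$ to $q$ that was examined. Then $q\in R$, and the resulting state differs from $x^q$ in the cell $(j,q)$, so we would have found a conflict.

Choose $Z$ in $\Dc$ with $|Z\cap R|>|F^u|$ and, subject to this, with $|Z\sd F^u|$ least. Then $F^u\subseteq Z$, since otherwise exchanging from $Z$ towards $F^u$ at a member of $F^u-Z$ gives a better choice. Take $a$ in $(Z\cap R)-F^u$. Exchanging from $F^u$ towards $Z$ at $a$ gives a block $b$ other than $a$ such that the following holds for $p=u$:
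\begin{equation}\label{persist}
a,b\notin F^p\quad\text{and}\quad F^p\cup\{a,b\}\in\Dc.
\end{equation}

Suppose \eqref{persist} holds for $p$, and let $p'$ be a child of $p$. By \eqref{star}, $p\notin\{a,b\}$. If $p'$ was not reached by a $j$-move, then $F^{p'}=F^p$. Otherwise, as $p'\notin F^{p'}$, we have $p'\in F^p$ and $F^{p'}=F^p+p-p'$. In that case, exchange from $F^p\cup\{a,b\}$ towards $F^{p'}$ at $p$. The result is $F^p\cup\{p,a\}$, $F^p\cup\{p,b\}$, or $F^{p'}\cup\{a,b\}$, and \eqref{star} excludes the first two. Thus \eqref{persist} holds for $p'$, and hence throughout $R$. Taking $p=a$ contradicts \eqref{star}. This proves \ref{search}.

\begin{sublemma}\label{blossom}
Given a conflict, we can find in polynomial time either a solution, or a set $W$ of at least two blocks such that a solution can be computed in polynomial time from any state whose defects all lie in $W$.
\end{sublemma}

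Let the conflict consist of $x$ and $y$, with defects $u$ and $v$, where the states differ in column $u$. Let $S=x\sd y$. Apply \ref{search} to $y$ and each set $S'=(S+\gamma)-\{\alpha,\beta\}$, where $\gamma$ is a cell and $\alpha,\beta$ are distinct members of $S$. Any conflict found has a smaller symmetric difference, and we start again with it. We may therefore assume that
\begin{equation}\label{minimal}
\text{if $y'$ is a state with defects $u,v$ and $y'\sd y\subseteq S'$, then $y'$ and $y$ agree in column $u$,}
\end{equation}
for every such $S'$. Let $W$ be the set of columns meeting $S$. Then $u\in W$ and $v\notin W$, while $|W|\ge2$ by Lemma~\ref{exch}. As $x$ and $y$ have the same defects, each column in $W$ contains at least two cells of $S$.

Let $z$ be a state whose defects lie in $W$. Starting with $\hat x=x$, we maintain a state $\hat x$ that agrees with $x$ on $W$, has defects $u$ and $\hat v$ with $\hat v\notin W$, and satisfies the following for every set $X$ of cells in the columns $W$:
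\begin{equation}\label{slice}
\hat x\sd X\text{ is a state if and only if }x\sd X\text{ is a state.}
\end{equation}
As long as there is no move from $\hat v$ to a block of $W$, make a move from $\hat v$ towards $z$.

We check that \eqref{slice} is preserved. Suppose we make a $j$-move to $q$, and let $A=\hat x_j$ and $A'=A\sd\{\hat v,q\}$. No set $A\sd(Z+\hat v)$ with $Z\subseteq W$ is in $\Delta_j$, as otherwise exchanging at $\hat v$ gives a move into $W$. Let $Z\subseteq W$. If $A\sd Z\in\Delta_j$, then exchanging from this set towards $A'$ at $\hat v$ can only give $A'\sd Z$. Likewise, if $A'\sd Z\in\Delta_j$, then exchanging towards $A$ at $q$ can only give $A\sd Z$. Thus \eqref{slice} is preserved.

Each move reduces $|\hat x\sd z|$, so eventually there is a $j$-move from $\hat v$ to some $w$ in $W$. By \eqref{slice}, $\hat y=\hat x\sd S$ is a state, and its defects are $u$ and $\hat v$. Make the move to $w$. If $w=u$, we have a solution. Otherwise, choose $i\ne j$ with $(i,w)\in S$, and make an $i$-move from $w$ towards $\hat y$. This uses two cells $\alpha$ and $\beta$ of $S$. Continue to move this defect towards $\hat y$ until it reaches $u$ or $\hat v$. If it reaches $u$, we have a solution. Suppose it reaches $\hat v$, in a state $x'$. Then $x'$ has defects $u$ and $\hat v$, it differs from $\hat y$ in column $u$, and
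\[
x'\sd\hat y\subseteq(S+(j,w))-\{\alpha,\beta\}.
\]
By \eqref{slice}, $y\sd(x'\sd\hat y)$ is a state, and this contradicts \eqref{minimal}. Thus \ref{blossom} holds.

To \emph{merge} two blocks is to replace them by their union, which is put in $T$ when exactly one of them was in $T$. A solution before merging gives a solution afterwards. Conversely, by choosing the corresponding bases, we can convert a solution after merging into a state that either is a solution or has the two blocks as its only defects.

Suppose we have a state with exactly two defects. Apply \ref{search} with $S$ the set of all cells. In the third outcome, there is no solution, since a solution would differ from our state in column $u$. If we find a conflict, apply \ref{blossom}, merge two blocks of $W$, and recurse; our state still has at most two defects. If the merged problem has no solution, then neither has the original. Otherwise, \ref{blossom} converts its solution into one of the original. There is just one recursive call, and it has fewer blocks, so this takes polynomial time.

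Finally, begin with all the blocks merged into one, where the problem is trivial, and undo the merges one at a time. Each solution gives a state with no defects or two defects for the next partition, and the last paragraph applies.
\end{proof}

\begin{corollary}\label{circ}
For $n$-element matroids of circumference at most $c$, a largest matching can be found in $n^{O(c^3)}$ steps.
\end{corollary}

\begin{proof}
By Lemma~\ref{tobasis}, it suffices to solve the parity-basis problem. We use induction on $c$. For $c\le1$, there is only one basis. Let $c\ge2$. By Theorem~\ref{compose}, at the cost of a polynomial factor, we may assume that $M$ is connected and has at least two elements. Find a largest circuit $C$.

Every basis $B$ has a subset $Z$ of size at most $c^2$ that spans $C$: take $C\cap B$ together with the elements of $B$ in the fundamental circuits of the members of $C-B$. The matroid $M/Z$ is obtained by adding loops to a minor of $M/C$. By Lemma~\ref{seymour}, it has circumference at most $c-1$. So, for each independent set $Z$ of size at most $c^2$ that spans $C$, we solve the problem for $M/Z$ with target $T\sd\partial Z$. Each of the $c$ levels of recursion contributes a factor $n^{O(c^2)}$.
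\end{proof}

\section{Critical instances}\label{crit}

In this section, $M$ is an arbitrary matroid. It is convenient to make the pairs disjoint. For every $2$-element subset $\{e,f\}$ of $E(M)$, add a new copy of $e$ and a new copy of $f$, where a copy of a non-loop is parallel to it and a copy of a loop is a loop. Call the resulting matroid $M^+$, and identify each pair with its two copies. From now on, rank, closure, and circuits refer to $M^+$, and in these contexts a set of pairs stands for its union. A set of pairs is a matching exactly when it is independent. A circuit of $M^+$ either consists of two versions of the same element of $M$ or is a copy of a circuit of $M$. In the second case, we identify it with that circuit of $M$ when no confusion can arise.

Fix $m\ge0$. An \emph{$m$-matching} is a matching of size $m$, and an \emph{augmentation} is an $(m+1)$-matching. Following Lov\'asz \cite{Lov1}, we call a set $\Phi$ of $m+1$ pairs a \emph{flower} if it has rank $2m+1$. It contains a unique circuit $C(\Phi)$, and removing any pair that meets $C(\Phi)$ leaves an $m$-matching. If $J$ is an $m$-matching that does not span a pair $\ell$, then $J+\ell$ is an augmentation or a flower. We say that $J$ \emph{separates} two elements $a$ and $b$ if $r(J+a+b)=2m+2$.

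A \emph{critical instance} consists of $M$, $\Pc$, and $m$, together with an $m$-matching $J_e$ that does not span $e$, for each element $e$. To \emph{solve} it is to find an augmentation or to report that there is none.

\begin{lemma}\label{reduce}
Let $J$ be an $m$-matching of $M$. In polynomial time, apart from solving $O(n^2)$ critical instances on minors of $M$, we can find either an augmentation, or a flat $F$ and a critical instance on $M/F$, with parameter $m-r(F)$, that has no augmentation. In the second case, $J$ is a largest matching.
\end{lemma}

\begin{proof}
Call an independent subset $K$ of $E(M)$ \emph{bad} if $M/K$ has a matching $Y$ with $|Y|+|K|>m$. Such a $Y$ is a \emph{witness}. A witness for $\emptyset$ contains an augmentation. After an element is contracted, a matching can be restored by removing at most one pair. So a witness for $K$ yields a witness for every independent superset of $K$.

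\begin{sublemma}\label{two}
From a witness $Y$ for $K$, we can find a bad subset of $K$ with at most two elements, together with a witness.
\end{sublemma}

By discarding pairs or elements, we may assume that $|Y|+|K|=m+1$. Suppose $|K|\ge3$. Then $r(Y\cup K)=2m+2-|K|<r(J)$, so some pair $\ell$ of $J$ is not spanned by $Y\cup K$. Thus $Y\cup K\cup\ell$ contains at most one circuit. If there is no circuit, or if the circuit meets $K$, then $Y+\ell$ is a witness for $K-e$ for a suitable $e$ in $K$. Otherwise, the circuit meets a pair $h$ of $Y-J$, and $Y+\ell-h$ is a witness for $K$ that shares more pairs with $J$. Repeating this proves \ref{two}.

We keep a list, initially empty, of bad sets of size one or two, with witnesses. Choose a maximal independent set $K$ that contains no listed set. If $|K|>m$, then the empty matching is a witness for $K$. Suppose $|K|\le m$. For each $e\notin\cl(K)$, the set $K+e$ contains a listed set. Hence we can find an $(m-|K|)$-matching of $M/K$ that does not span $e$. So we have a critical instance on $M/\cl(K)$, and we solve it.

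If it has no augmentation, then $K$ is not bad. Hence $\emptyset$ is not bad, and $J$ is largest. In every other case, we have a witness for $K$, and \ref{two} gives an augmentation or a new member of the list. The list has at most $n^2$ members.
\end{proof}

For the rest of the section, we work in a critical instance, and ``find'' means find in polynomial time. The next two lemmas adapt exchange arguments from \cite{Lov1}.

\begin{lemma}\label{walk}
Let $Y$ be a set of pairs and $A$ be a set of elements with $r(Y\cup A)\ge2m+2$. For any element $b$, we can find one of the following:
\begin{itemize}
\item[(i)] an augmentation;
\item[(ii)] an $m$-matching that separates $b$ from a member of $A$; or
\item[(iii)] a flower $\Phi$ such that $C(\Phi)$ is contained in $Y$ and $b\notin\cl(\Phi)$.
\end{itemize}
\end{lemma}

\begin{proof}
We maintain an $m$-matching $I$ that does not span $b$, starting with $J_b$. Some element $x$ of $Y\cup A$ is not spanned by $I+b$. If $x\in A$, then (ii) holds. Otherwise, $x$ is in a pair $\ell$ of $Y$. Unless (i) holds, $I+\ell$ is a flower with closure $\cl(I+x)$, and this does not contain $b$. Unless (iii) holds, its circuit meets a pair $h$ that is not in $Y$. Replace $I$ by $I+\ell-h$, which shares more pairs with $Y$, and repeat.
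\end{proof}

When $Y$ is a matching, (iii) cannot occur. This gives the following.

\begin{corollary}\label{trans}
Given an $m$-matching that separates $a$ and $a'$, and given any element $b$, we can find an augmentation or an $m$-matching that separates $b$ from $a$ or from $a'$.
\end{corollary}

\begin{lemma}\label{double}
Let $C$ be the circuit of a given flower, and let $J$ be an $m$-matching that separates two elements of $\cl(C)$. Then we can find either an augmentation, or a set $\Psi$ of $m+2$ pairs that has rank $2m+2$ and contains $C$, and whose circuits are $D-D_1,\dots,D-D_s$, where $D$ is the disjoint union of $D_1,\dots,D_s$, with $s\ge3$ and $|D_i|\ge2$ for all $i$.
\end{lemma}

\begin{proof}
We maintain a flower $\Phi$ with circuit $C$. It spans the two separated elements, so it fails to span some pair $\ell$ of $J$. Thus $\Psi=\Phi+\ell$ has nullity one or two. If the nullity is one, then removing a pair that meets $C$ gives an augmentation.

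Suppose the nullity is two and $\Psi$ contains only one other circuit $C'$. Then $C'$ avoids $C$, and $C'$ meets a pair $h$ that is not in $J$. If $h$ meets $C$, then $\Psi-h$ is an augmentation. Otherwise, $\Psi-h$ is a flower with circuit $C$ that shares more pairs with $J$, and we repeat.

We may therefore assume that $\Psi$ has rank $2m+2$ and contains at least three circuits. If some $D_i$ is a single element $d$, then every circuit in $\Psi$ spans $d$. In that case, Lemma~\ref{walk}, applied with $Y=\Psi$, $A=\emptyset$, and $b=d$, gives an augmentation.
\end{proof}

In the second outcome, every circuit in $D$ has at least four elements. So $D$ does not contain two copies of one element, and $M^+|D$ is a copy of a restriction of $M$.

Call a subset $F$ of $E(M)$ \emph{inert} if we can find an augmentation from any $m$-matching that separates two elements of $F$. Merging blocks preserves matchings and flowers, so the result of merging blocks in a critical instance is again critical.

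\begin{lemma}\label{merge}
Let $P$ and $P'$ be distinct blocks that meet an inert set $F$. From an augmentation for the partition in which $P$ and $P'$ are merged, we can find an augmentation for $\Pc$.
\end{lemma}

\begin{proof}
Regard the given augmentation as an independent subset $I$ of $E(M)$. If $|I\cap P|$ is even, then $I$ can be split into pairs of $\Pc$. Otherwise, $I$ consists of an $m$-matching for $\Pc$ and elements $a\in P$ and $a'\in P'$, which this matching separates. Take $b\in P\cap F$ and $b'\in P'\cap F$. An $m$-matching that separates two elements of one block extends to an augmentation. So, unless we find an augmentation, Corollary~\ref{trans} gives an $m$-matching that separates $b$ from $a'$, and then one that separates $b'$ from $b$. As $F$ is inert, the lemma follows.
\end{proof}

The next lemma shows that only the circuits of flowers matter.

\begin{lemma}\label{transport}
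Given a loosening $N$ of $M$ and an $(m+1)$-matching $Y$ of $N$, we can find an augmentation or a flower whose circuit is a circuit of $M$ but not of $N$.
\end{lemma}

\begin{proof}
Note that $M$ is loopless and that $N^+$ is a loosening of $M^+$. We stop if we meet an augmentation or a flower whose circuit is not a circuit of $N^+$; such a circuit is a copy of a circuit of $M$. Take any $m$-matching $J$ of $M$. We show that, unless we stop, we can change $J$ and $Y$ so as to reduce $|Y-J|$. Since $|Y-J|\ge1$, this will prove the lemma. Closures are taken in $M^+$.

Suppose first that $J$ fails to span some pair $\ell$ of $Y$. Then $C(J+\ell)$ is a circuit of $N^+$, so it meets a pair $h$ that is not in $Y$. Replacing $J$ by $J+\ell-h$ reduces $|Y-J|$.

Now suppose that $J$ spans $Y$. Fix an element $x$ in a pair of $Y-J$. As $\cl(J_x)\ne\cl(J)$, some pair $\ell$ of $J_x$ is not spanned by $J$. The circuit $C$ of $J+\ell$ meets a pair $h$ that is not in $J_x$. An element of $\ell$ lies outside $\cl(Y)$, so $Y$ does not span it in $N^+$ either. Thus $Y+\ell$ contains at most one circuit of $N^+$.

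If there is no such circuit, or if it meets a pair of $Y-J$, then $Y+\ell-g$ is a matching of $N$ for some $g$ in $Y-J$. Replace $Y$ by this matching. Then $|Y-J|$ is unchanged, and the first case applies.

Otherwise, the circuit lies in $J+\ell$, so it equals $C$. Hence $h\in J\cap Y$. Replace $J$ by $J+\ell-h$, and $Y$ by $Y+\ell-h$. The set $Y-J$ is unchanged, while $J$ shares more pairs with $J_x$. Repeat with the same $x$. As $J_x$ does not span $x$, the first case applies after at most $m$ repetitions.
\end{proof}

\section{Matchings in $k$-laminar matroids}\label{proof}

We now combine the last section with the structure found in Section~\ref{prelim}.

\begin{lemma}\label{inert}
In a critical instance on a $k$-laminar matroid $M$, let $A_1,\dots,A_t$ be circuits of $M$, each of which is the circuit of a given flower. Suppose $A_1$ is large and each later $A_i$ meets $A_1\cup\dots\cup A_{i-1}$. Then $A_1\cup\dots\cup A_t$ is inert.
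\end{lemma}

\begin{proof}
Suppose we have an $m$-matching that separates two elements of this union. We argue by induction on $t$, stopping whenever an augmentation is found. The induction hypothesis is used at most once, so the procedure takes polynomial time.

Let $t=1$. Apply Lemma~\ref{double} to $A_1$. In the second outcome, write $C_i=D-D_i$, where $C_1=A_1$. Since $C_i$ spans no element of $D_i$, the closures of $C_1$, $C_2$, and $C_3$ are pairwise incomparable. As $M$ is $k$-laminar and $C_1\subseteq C_2\cup C_3$, we get
\[
|A_1|\le|C_1\cap C_2|+|C_1\cap C_3|<2k.
\]
But $A_1$ is large. So Lemma~\ref{double} gives an augmentation.

Now let $t>1$. Put $X=A_1\cup\dots\cup A_{t-1}$, and choose $b$ in $X\cap A_t$. By Corollary~\ref{trans}, we obtain an $m$-matching that separates $b$ from some element $a$ of $X\cup A_t$. If $a\in X$, we use induction. So assume $a\in A_t$. Apply Lemma~\ref{double} to $A_t$ to obtain $\Psi$, with circuits $C_i=D-D_i$.

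The set $D$ contains a copy $b'$ of $b$. Label so that $b'\in D_1$. Regarded as subsets of $E(M)$, both $X\cup C_2$ and $X\cup C_3$ are connected, since $C_2$ and $C_3$ contain $b$. Both sets contain $A_1$. By Lemma~\ref{chain}, we may assume that $C_2\subseteq\cl(X\cup C_3)$.

Choose $d$ in $D_3$. Then $d\in C_i$ for all $i\ne3$, and so $d\in\cl(X\cup C_3)$. Lemma~\ref{walk}, applied to $\Psi$ and $d$ with $A=\emptyset$, gives a flower $\Phi$ that does not span $d$ and whose circuit lies in $\Psi$. This circuit must be $C_3$. It follows that some element $x$ of $X$ is not spanned by $\Phi$.

Let $\ell=\{b',b''\}$ be the pair containing $b'$. Since $b'\in C(\Phi)$, the set $\Phi-\ell$ is an $m$-matching that, together with $b''$, spans $\Phi$. So it separates $b''$ from $x$. By Corollary~\ref{trans}, we obtain an $m$-matching that separates $b$ from $b''$ or from $x$. In the first case, adding $\ell$ gives an augmentation. In the second, $b$ and $x$ are both in $X$, and we use induction.
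\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The class of $k$-laminar matroids is minor-closed \cite{FO2}. So, by Lemma~\ref{reduce}, it suffices to solve a critical instance on a $k$-laminar matroid $M$.

We maintain a coarsening of the given partition, and a list, initially empty, of flowers whose circuits are circuits of $M$. A \emph{cluster} is the union of the circuits in a component of the intersection graph of the listed circuits. It is \emph{large} if one of its listed circuits is large. By Lemma~\ref{inert}, a large cluster is inert. We repeat the following steps.

\begin{itemize}
\item[(a)] While some large cluster meets two blocks, merge these blocks.
\item[(b)] Let $N$ be the direct sum of $M|F$ for each large cluster $F$, the matroid $N_F$ from Lemma~\ref{loose} for each other cluster $F$, and a coloop for each element in no cluster. Find a largest matching of $N$. If its size is at most $m$, report that there is no augmentation.
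\item[(c)] Otherwise, apply Lemma~\ref{transport} to $N$. If this gives a flower, add it to the list and return to (a). If it gives an augmentation, undo the merges in reverse order using Lemma~\ref{merge}, and output the result.
\end{itemize}

The matroid $N$ is a loosening of $M$, and merging blocks does not destroy matchings. So a report in (b) is correct. In (c), each merge is undone using a cluster that was inert for the partition immediately before that merge. So the output is an augmentation for the given partition.

Next we show how to carry out (b). Each large cluster $F$ is a direct summand of $N$ and lies within one block. Hence the part of a matching that lies in $F$ can be replaced by an equally large subset of a fixed basis of $F$. We may therefore delete from $N$ the elements of $F$ outside this basis. The resulting matroid has circumference at most $20k$, and Corollary~\ref{circ} finds a largest matching in $n^{O(k^3)}$ steps.

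Finally, consider a circuit that is added to the list in (c). It is not a circuit of $N$. So either it lies in no cluster, or it is large and lies in a cluster that was not large. In the first case, the partition of $E(M)$ into clusters and singletons becomes strictly coarser. In the second, the union of the large clusters grows. Thus at most $2n$ flowers are added. As there are fewer than $n$ merges, the theorem follows.
\end{proof}

The standard hard instances of \cite{JK,Lov3} show that the exponent must depend on $k$.

\begin{proposition}\label{lower}
Let $h=\lceil k/2\rceil$ and $t>h$. A deterministic algorithm for matroid parity on $2t$-element $k$-laminar matroids needs at least $\binom{t}{h}$ oracle calls in the worst case.
\end{proposition}

\begin{proof}
Take $t$ blocks of size two. Let $M_0$ be the sparse paving matroid of rank $2h$ whose circuit-hyperplanes are the unions of $h$ blocks. Two of these share at most $2h-2<k$ elements. So $M_0$ is $k$-laminar, as is each matroid obtained from it by relaxing one circuit-hyperplane. Each relaxation has an $h$-matching while $M_0$ does not, and it differs from $M_0$ only in the independence of the relaxed set. Hence, on input $M_0$, all $\binom th$ of these sets must be tested.
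\end{proof}

\section{Other classes of matroids}\label{other}

The matroid $M(K_{2,3})$ is one of the excluded minors for the class of $2$-laminar matroids \cite{FO2}. Excluding it alone is enough to give a polynomial-time algorithm, and also a form of Theorem~\ref{lovasz} in which $K$ comes from the matroid itself. The formula below is in the spirit of those in \cite{DL,Lov1,MPS}.

\begin{theorem}\label{k23}
The following are equivalent for a matroid $M$.
\begin{itemize}
\item[(i)] $M$ has no minor isomorphic to $M(K_{2,3})$.
\item[(ii)] For every minor $N$ of $M$ and every partition $\Pc$ of $E(N)$,
\[
\nu(N,\Pc)=\min\Big\{r_N(K)+\sum_{Q\in\Qc}\Big\lfloor\frac{r_N(K\cup Q)-r_N(K)}{2}\Big\rfloor\Big\},
\]
where $K$ ranges over the subsets of $E(N)$ and $\Qc$ over the coarsenings of $\Pc$.
\end{itemize}
When these hold, a largest matching of $M$ can be found in polynomial time from an independence oracle.
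\end{theorem}

\begin{proof}
Let $N=M(K_{2,3})$, and take its three series pairs as the blocks. Then $\nu(N,\Pc)=1$. If $K=\emptyset$, then the expression in braces is two or three. If $r_N(K)=1$, then two of the blocks still have rank two in $N/K$, so the expression is at least two. The same bound is clear when $r_N(K)\ge2$. Thus (ii) implies (i).

Now assume (i). As this condition is minor-closed, we may take $N=M$. Every matching $J$ contains a matching of $M/K$ of size at least $|J|-r(K)$. So the expression in braces is always an upper bound on $\nu(M,\Pc)$.

Consider a critical instance, with parameter $m$, on a minor $M'$ of $M$. The second outcome of Lemma~\ref{double} cannot occur. Indeed, contracting all of $D$ except two elements from each of $D_1$, $D_2$, and $D_3$ would turn the restriction to $D$ into $M(K_{2,3})$. Hence the circuit of every flower is inert.

Let $\Qc$ be the current partition. If $\sum_{Q\in\Qc}\lfloor r_{M'}(Q)/2\rfloor\le m$, then there is no augmentation, and we stop. Otherwise, we can write down an $(m+1)$-matching of the loosening $\bigoplus_{Q\in\Qc}M'|Q$. Lemma~\ref{transport} then gives an augmentation or a flower whose circuit meets two blocks. In the second case, merge these blocks and repeat. By Lemma~\ref{merge}, an augmentation found at any stage yields one for the initial partition. So critical instances can be solved in polynomial time, and Lemma~\ref{reduce} gives the algorithm.

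When this algorithm ends, we have a flat $K$ of $M$ and a coarsening of the partition induced on $E(M)-K$ for which $\sum_Q\lfloor r_{M/K}(Q)/2\rfloor\le\nu(M,\Pc)-r(K)$. Returning the elements of $K$ to their blocks gives a coarsening of $\Pc$ that attains the bound in (ii).
\end{proof}

Theorem~\ref{compose} allows us to combine these classes.

\begin{corollary}\label{closure}
For fixed $k$, a largest matching can be found in polynomial time, from an independence oracle alone, in every matroid that can be built by direct sums and $2$-sums from $k$-laminar matroids, matroids with no $M(K_{2,3})$-minor, and the duals of matroids of these two kinds.
\end{corollary}

\begin{proof}
The four basic classes are minor-closed, and the first contains $U_{1,t}$. By Lemma~\ref{tobasis}, it suffices to solve the parity-basis problem for such a matroid $M$. In polynomial time, we can decompose $M$, by direct sums and $2$-sums, into $3$-connected matroids, each identified with an explicit minor of $M$ (see \cite{BiC}). A $3$-connected minor of a direct sum or a $2$-sum is isomorphic to a minor of one of the parts \cite[Chapter 8]{Ox}. So each piece lies in a basic class.

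The bases of a $2$-sum of $M_1$ and $M_2$ with basepoints $p_1$ and $p_2$ arise from the bases of $M_1\oplus M_2$ that contain exactly one of $p_1$ and $p_2$, by removing that element. Add each such set $\{p_1,p_2\}$ as a new block, and put it in $T$. By Theorem~\ref{compose}, it now suffices to solve parity-basis problems for the pieces.

For the first two basic classes, add a coloop to each block in $T$, and use Theorem~\ref{main} or \ref{k23} to look for a matching whose union is a basis. For their duals, take complements of bases. We need not know which class contains a given piece: run all four algorithms up to their time bounds, and check any basis that is returned.
\end{proof}

Two questions remain. The first is to close the gap between the exponents in Theorem~\ref{main} and Proposition~\ref{lower}. For the second, note that a $k$-laminar matroid has only $O(n^{k+1})$ closures of circuits, since those of circuits through a fixed $k$-element set form a chain. These closures and their ranks determine the matroid. We do not know whether matroid parity can be solved in polynomial time for every matroid that is given by such a list.

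\end{document}
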